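\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\bZ}{\overline{Z}}

\title[Half-space KPZ from Ginzburg-Landau SPDEs]{A short derivation of the half-space KPZ equation\\ from Ginzburg-Landau SPDEs}
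\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Yang's theorem that weakly nonlinear Ginzburg-Landau interfaces on a half-line converge to the half-space KPZ equation from non-equilibrium initial data. A summation by parts absorbs the wall. What remains is bounded by one Boltzmann-Gibbs estimate, which we prove by solving Stein's equation three times. The proof allows initial densities of any polynomial size.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The half-space Kardar-Parisi-Zhang (KPZ) equation is
\[
\partial_t h=\alpha\,\partial_X^2h+\beta|\partial_Xh|^2+\sqrt2\,\xi,\qquad t,X\geq0,
\]
with a prescribed slope at the wall $X=0$. Here $\alpha>0$, $\beta\neq0$, and $\xi$ is a standard space-time white noise. Its Cole-Hopf solution is $h=\lambda^{-1}\log Z$, where $\lambda=\beta/\alpha$ and $Z$ solves the stochastic heat equation (SHE) with a Robin condition,
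\begin{equation}\label{eq:she}
\partial_tZ=\alpha\,\partial_X^2Z+\sqrt2\,\lambda Z\xi,\qquad \partial_XZ|_{X=0}=\lambda AZ|_{X=0}.
\end{equation}

Weak universality \cite{KPZ86,HQ18} predicts that this equation describes many weakly nonlinear interfaces at large scales. A basic family to test it on consists of the Ginzburg-Landau SPDEs
\[
\partial_tj=\partial_XU'(\partial_Xj)+F\big(U'(\partial_Xj)\big)+\sqrt2\,\xi,
\]
discretized in space. Yang \cite{Y26} recently proved the prediction on the half-line for uniformly convex $U$, polynomial $F$ and non-equilibrium initial data. We give a much shorter proof of that theorem. See Theorem \ref{thm:main}, and Corollary \ref{cor:data} for stationary and narrow-wedge data.

\subsection{Technical aspects}
The proof in \cite{Y26} treats the bulk and the edge separately. It imports the bulk estimates from the full-space paper \cite{Y25}, carries them up to the wall by a multi-scale coupling based on Nash-Davies bounds, and then controls a hierarchy of stochastic heat kernels. We need none of these steps, and we use no result of \cite{Y25,Y26}. The reasons are the following.
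\begin{enumerate}
\item After testing against a function that satisfies the Robin condition, the whole drift of the Cole-Hopf transform is a single sum $\sum_yZ_yf_y$, with $f_y$ depending only on spins to the \emph{right} of $y$. There is no edge term.
\item Such a sum can be estimated using only the noise to the right of each $y$, so the wall is never seen. The estimate follows from integration by parts, without a spectral gap or equivalence of ensembles.
\item The estimate holds in every $L^p$. A polynomial change of measure therefore costs almost nothing, and one Gronwall argument finishes the proof.
\end{enumerate}

\subsection{Background}
Derivations of KPZ through a microscopic Cole-Hopf transform begin with \cite{BG97}, and \cite{DT16} allows the transform to be inexact. In the half-space, exclusion processes are treated in \cite{CS18,P19} and directed polymers in \cite{W20}. Stationary Ginzburg-Landau dynamics on the line are treated in \cite{DGP17}. The shift of the boundary parameter appears in \cite{GPS20,GH19}. We know of no proof of Theorem \ref{thm:main} other than \cite{Y26}.

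Our argument borrows several ideas. From \cite{Y25,Y26} we take the transfer of equilibrium bounds through the initial density, the mesoscopic smoothing, the use of one-sided local functions with vanishing jets, and the construction of initial data by conditioning. Bounding the Cole-Hopf remainder by an equilibrium estimate of Kipnis-Varadhan type is the method of Funaki and Quastel \cite{FQ15} and of Gubinelli and Perkowski \cite{GP18}. The former also give the height a uniform law. The forward-backward martingale decomposition is due to Lyons and Zheng \cite{LZ88}.

The second-order Boltzmann-Gibbs principle is due to Gon\c{c}alves and Jara \cite{GJ14}. For polynomials, it was proved without a spectral gap in \cite{GJS17} by replacing one factor at a time with a block average. Versions for diffusions based on integration by parts are in \cite{JM19,H22}. Section \ref{sec:bg} extends that approach to general local functions by iterating Stein's equation \cite{S86}. We have not found this iteration, or the boundary-free identity of Section \ref{sec:sde}, elsewhere.

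\section{Main results}

\subsection{Model}
Fix a smooth potential $U$, an integer $r\geq2$, and real numbers $\beta_2\neq0,\beta_3,\dots,\beta_r$. Put $c_2=\beta_2/3$ and $c_d=\beta_d$ for $d\geq3$. Let $N$ be a large integer. Given heights $j=(j_x)_{x\geq0}$, define the spins $\phi_x$ and the variables $V_x$ by
\[
\phi_x=N^{1/2}(j_x-j_{x-1}),\quad V_x=U'(\phi_x)\quad(x\geq1),\qquad V_x=0\quad(x\leq0).
\]
The model of \cite{Y26} is the following system for $x\geq0$, driven by independent standard Brownian motions:
\begin{equation}\label{eq:model}
\dd j_{t,x}=\big[N^{3/2}(V_{x+1}-V_x)+NF_x\big]\dd t+\sqrt{2N}\,\dd B_{t,x},\qquad
F_x=\sum_{d=2}^rc_d\sum_{k=0}^dV_{x-k+1}\cdots V_{x-k+d}.
\end{equation}
Its solution is constructed in Lemma \ref{lem:dyn}. Let $\nu$ be the probability measure proportional to $e^{-U(u)}\dd u$. Let $\PP^0$, with expectation $\E^0$, be the law under which the spins are i.i.d.\ with law $\nu$. Set
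\begin{equation}\label{eq:const}
\alpha=\frac1{\operatorname{Var}\nu},\qquad \lambda=\alpha\beta_2,\qquad R=\frac{\lambda^3}{12\alpha},\qquad A=-\frac{\lambda}{2\alpha}.
\end{equation}
The Cole-Hopf transform is $Z_{t,x}=\exp(\lambda j_{t,x}-\lambda Rt)$. We write $Z^N_t(X)$ for the linear interpolation of $x/N\mapsto Z_{t,x}$.

\subsection{Precise statements of theorems}

\begin{assump}\label{as:U}
We have $\Lambda^{-1}\leq U''\leq\Lambda$ for some $\Lambda\geq1$, and $\nu$ has mean zero.
\end{assump}

\begin{assump}\label{as:data}
The initial heights are independent of the Brownian motions. For some fixed $\gamma<\infty$, the law of the initial spins has density at most $N^\gamma$ with respect to $\PP^0$. For every $p\geq2$ there are $C_0,b$, independent of $N$, such that $g=Z^N_0$ satisfies
\begin{equation}\label{eq:data}
\|g(X)\|_p\leq C_0e^{bX},\qquad \|g(X)-g(Y)\|_p\leq C_0e^{b\max(X,Y)}|X-Y|^{1/4}\qquad(X,Y\geq0).
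\end{equation}
\end{assump}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:U} and \ref{as:data} hold and that $Z^N_0\to Z_0$ locally uniformly in probability. Let $Z$ solve \eqref{eq:she} with the constants \eqref{eq:const} and initial data $Z_0$. Then there is a coupling under which $Z^N\to Z$ locally uniformly on $[0,\infty)^2$ in probability.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.5]{Y26}, where $\gamma$ must be small. The moment hypothesis there, taken with $\zeta=1/2$, implies \eqref{eq:data}.

The constants also agree. If $\upsilon_\sigma$ is the exponential tilt of $\nu$ that produces mean $\sigma$, then $V_1$ has mean $\upsilon_\sigma$ under the tilted law, and $\partial_\sigma\upsilon_\sigma|_{\sigma=0}=1/\operatorname{Var}\nu$. So the $\alpha$ of \cite{Y26} is ours, and its $\beta$ is $\alpha^2\beta_2$. Its renormalization constant $\frac1{12}\lambda^3\E^0[V_1\phi_1^3]-\frac16\beta_2\lambda^2$ equals $R$, because $\E^0[V_1\phi_1^3]=3/\alpha$.

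The factor $\sqrt2$ in \eqref{eq:she} is forced by \eqref{eq:model}. In \cite{Y26} it is present in the lattice SHE but is not displayed in the continuum one.
\end{remark}

\begin{cor}\label{cor:data}
Under Assumption \ref{as:U}, let $Z$ solve \eqref{eq:she} with one of the following initial data:
\begin{enumerate}
\item a continuous random $g\geq0$ that satisfies the first bound in \eqref{eq:data} for every $p$;
\item the Dirac mass at $0$.
\end{enumerate}
Then there are initial data for \eqref{eq:model} and a coupling under which $Z^N\to Z$ locally uniformly in probability, on $[0,\infty)^2$ in case (1) and on $(0,\infty)\times[0,\infty)$ in case (2).
\end{cor}

Case (1) includes $g=e^{\lambda h}$ for the stationary profiles $h$ of \cite{BC23}. Indeed, $e^h$ is a geometric Brownian motion plus a Gamma variable times an integral of Brownian exponentials, so all moments of $e^{\pm h}$ grow at most exponentially. The corollary thus recovers \cite[Theorems 2.9 and 2.10]{Y26}. (The deterministic prefactor in the latter can be absorbed into the initial height.)

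\subsection{Plan for the paper}
Section \ref{sec:method} outlines the proof. Section \ref{sec:sde} derives the equation for the Cole-Hopf transform. Section \ref{sec:reduce} reduces the main results to Proposition \ref{prop:compare}. Sections \ref{sec:prelim} and \ref{sec:bg} contain the stochastic estimates, and Section \ref{sec:proof} proves that proposition. The appendix verifies standard facts about \eqref{eq:model} and \eqref{eq:she}.

\subsection{Notation}
We put $\e=N^{-1/2}$ and fix a time horizon $T$. The norm $\|\cdot\|_p$ is that of $L^p$ of the underlying probability space. Constants in $\lesssim$ and $O(\cdot)$ may depend on the model, on $T$ and on fixed exponents, but not on $N$ or on the space-time point. We write $H_t(X,Y)$ for the Robin heat kernel of \eqref{eq:she}, and $H_t$ for its semigroup. The letter $a$ denotes the constant fixed in Lemma \ref{lem:moments}.

\section{Discussion of the methods}\label{sec:method}

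Write $\widehat f(\theta)$ for the mean of a local function $f$ when the spins are tilted by $e^{\theta\phi}$. The tested drift involves local functions of size $N$. Their means can be computed exactly, and for $|\theta|\leq\e$ they cancel down to $O(\e)$. This calculation identifies all the constants in \eqref{eq:const}.

Inside a time integral, Stein's equation lets us replace $f$ by $\widehat f(0)+\overline V\,\cT f$. Here $\overline V$ is an average of the $V_x$ over a block of length $\ell$ to the right, and $\cT f$ is a local function with tilted mean $(\widehat f(\theta)-\widehat f(0))/\theta$. Doing this three times expands $\widehat f$ to second order, with block averages in place of $\theta$. The replacements cost $(\ell/N)^{1/2}$ and the remainder has size $N\ell^{-3/2}$. Both equal $N^{-1/8}$ at $\ell=N^{3/4}$.

This power of $N$ pays for the change of measure, for a cutoff on the height at the wall, and for a slight smoothing of the heat kernel. So $Z^N$ solves the mild form of \eqref{eq:she} up to a small error.

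\section{The main SDE}\label{sec:sde}

\begin{definition}\label{def:adm}
Let $\cA$ be the linear span of the products $g_1(\phi_1)\cdots g_r(\phi_r)$, where each $g_i$ is smooth and $e^{-|u|}g_i(u)$ is bounded. With $M(\theta)=\int e^{\theta u}\nu(\dd u)$, define for $g\in\cA$
\[
|g|_*=\sup_\phi e^{-|\phi_1|-\dots-|\phi_r|}|g|,\qquad
\widehat g(\theta)=\frac{\E^0[g\,e^{\theta(\phi_1+\dots+\phi_r)}]}{M(\theta)^r},\qquad
g[y]=g(\phi_{y+1},\dots,\phi_{y+r}).
\]
The function $\widehat g$ is holomorphic in a fixed disc around $0$. A family $(f_{s,y})_{s\leq t,\,y\geq0}$ is \emph{admissible} if it is a combination of finitely many elements of $\cA$, with deterministic coefficients that are smooth in $s$, and
\begin{equation}\label{eq:adm}
|f_{s,y}|_*\lesssim N\Psi_y,\qquad \sup_{\theta\in\mathbb C,\,|\theta|\leq\e}|\widehat f_{s,y}(\theta)|\lesssim\e\Psi_y,\qquad\text{where }\Psi_y=e^{-(a+1)y/N}.
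\end{equation}
\end{definition}

\begin{prop}\label{prop:sde}
Let $\psi_s(Y)$ be smooth and deterministic on $[0,t]\times[0,\infty)$, with
\[
\partial_s\psi+\alpha\psi''=0,\qquad \psi_s'(0)=\lambda A\psi_s(0),\qquad |\partial_Y^k\psi_s(Y)|\lesssim e^{-(a+1)Y}\quad(0\leq k\leq3).
\]
Write $\psi_{s,x}=\psi_s(x/N)$. Then there is an admissible family $f_{s,y}$ such that
\begin{equation}\label{eq:sde}
\dd\Big(\frac1N\sum_{x\geq0}\psi_{s,x}Z_{s,x}\Big)=\frac{\sqrt2\,\lambda}{\sqrt N}\sum_{x\geq0}\psi_{s,x}Z_{s,x}\,\dd B_{s,x}+\frac1N\sum_{y\geq0}Z_{s,y}\,f_{s,y}[y]\,\dd s.
\end{equation}
\end{prop}

\begin{proof}
We drop $s$ from the notation. All series below converge, because the height at the wall is continuous in time and the ratios $Z_x/Z_0$ obey the moment bound \eqref{eq:ratio}. By It\^o's formula,
\[
\dd Z_x=Z_x\big[\lambda\e^{-3}(V_{x+1}-V_x)+\lambda^2\e^{-2}+\lambda\e^{-2}F_x-\lambda R\big]\dd s+\sqrt{2N}\,\lambda Z_x\,\dd B_x.
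\]
Multiply by $\psi_x$ and sum over $x\geq0$. Put $e_k=e^{\lambda\e(\phi_1+\dots+\phi_k)}$, so that $Z_{y+k}=Z_y\,e_k[y]$. In each term that contains a monomial $V_{y+1}\cdots V_{y+d}$ with $d\geq1$, use this relation to factor out $Z_y$. Only $y\geq0$ occurs, since $V_x=0$ for $x\leq0$.

Next let $\Gamma=\alpha\psi'+\frac12\lambda^2\psi$. The Robin condition says exactly that $\Gamma_0=0$. We may therefore add the telescoping sum $\e^{-2}\sum_{y\geq0}(\Gamma_{y+1}Z_{y+1}-\Gamma_yZ_y)=0$. The result is \eqref{eq:sde} with $f_y=f^{(1)}+f^{(2)}+f^{(3)}-\alpha\psi''_y-\lambda R\psi_y$, where
\begin{align*}
f^{(1)}&=\lambda\e^{-3}V_1(\psi_y-\psi_{y+1}e_1)+\lambda^2\e^{-2}\psi_y,\\
f^{(2)}&=\lambda\e^{-2}\sum_{d=2}^rc_d\,V_1\cdots V_d\sum_{k=0}^d\psi_{y+k}e_k,\\
f^{(3)}&=\e^{-2}(\Gamma_{y+1}e_1-\Gamma_y).
\end{align*}
For large $N$ we have $|\psi_y-\psi_{y+1}e_1|\lesssim\e\Psi_y(1+|\phi_1|)e^{|\phi_1|/2}$. Since $U'$ grows linearly, the first bound in \eqref{eq:adm} follows.

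For the second, let $m=M(\theta+\lambda\e)/M(\theta)$. By integration by parts, the tilted means of $U'(\phi)$, $e^{\lambda\e\phi}$ and $U'(\phi)e^{\lambda\e\phi}$ are $\theta$, $m$ and $(\theta+\lambda\e)m$. For $|\theta|\leq\e$, write $\theta=\e(\omega-\lambda/2)$, so that $\omega=O(1)$. Since $\log M(\theta)=\theta^2/(2\alpha)+O(|\theta|^3)$,
\[
m=1+\e^2\lambda\omega/\alpha+O(\e^3).
\]
Evaluate $\psi$ and its derivatives at $y/N$, and let $\approx$ denote equality up to $O(\e\Psi_y)$. Then
\begin{align*}
\widehat{f^{(1)}}&=\lambda\e^{-3}(\theta+\lambda\e)(\psi_y-m\psi_{y+1})
\approx-\lambda\Big(\omega+\frac\lambda2\Big)\Big(\frac{\lambda\omega}\alpha\psi+\psi'\Big),\\
\widehat{f^{(2)}}&=\lambda\e^{-2}\sum_{d=2}^rc_d\sum_{k=0}^d\psi_{y+k}\,m^k(\theta+\lambda\e)^k\theta^{d-k}
\approx\frac{\lambda^2}{\alpha}\Big(\omega^2+\frac{\lambda^2}{12}\Big)\psi,\\
\widehat{f^{(3)}}&=\e^{-2}(m\Gamma_{y+1}-\Gamma_y)
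\approx\lambda\omega\psi'+\frac{\lambda^3\omega}{2\alpha}\psi+\alpha\psi''+\frac{\lambda^2}2\psi'.
\end{align*}
In the second line only $d=2$ contributes, and $3c_2=\lambda/\alpha$. The three right-hand sides add up to $\alpha\psi''+\frac{\lambda^4}{12\alpha}\psi=\alpha\psi''+\lambda R\psi$. Hence $\widehat f_y\approx0$.
\end{proof}

\section{Comparison with the stochastic heat equation}\label{sec:reduce}

Take a white noise $\xi$ independent of all the initial data, and couple the models to it by
\begin{equation}\label{eq:couple}
B_{t,x}=\sqrt N\,\xi\big([0,t]\times[x/N,(x+1)/N]\big).
\end{equation}
Let $\bZ^N$ solve the continuum equation \eqref{eq:she} with this noise and with initial data $Z^N_0$.

\begin{prop}\label{prop:compare}
Under Assumptions \ref{as:U} and \ref{as:data}, $Z^N-\bZ^N\to0$ locally uniformly on $[0,\infty)^2$ in probability.
\end{prop}

We prove this in Section \ref{sec:proof}. The main results follow from it.

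\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:she}(3), $\bZ^N\to Z$. Now apply Proposition \ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:data}]
(1) Fix an integer $n$. Given $g$, set $Z_{0,0}=g(0)+1/(2n)$, and sample the spins from $\PP^0$ conditioned on
\[
\max_{x\leq nN}|Z_{0,x}-g(x/N)|<1/n.
\]
By Donsker's theorem and the full support of Wiener measure, the probability of this event is bounded below uniformly in $N$. So, given $g$, the initial density is bounded, and \eqref{eq:ratio} gives \eqref{eq:data}. Proposition \ref{prop:compare}, applied conditionally on $g$, shows that $Z^N-\bZ^N\to0$.

This remains true if $n=n(N)\to\infty$ slowly enough, and then $Z^N_0\to g$ locally uniformly. The first bound in \eqref{eq:data} holds uniformly in $N$, because $Z_{0,x}\leq g(x/N)+1$ for $x\leq nN$ and the later spins are unconditioned. Lemma \ref{lem:she}(3) now gives $\bZ^N\to Z$.

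(2) By Lemma \ref{lem:she}(4), the process $Z_{\cdot+1/n}$ falls under case (1). By continuity, it converges to $Z$ locally uniformly on $(0,\infty)\times[0,\infty)$. A diagonal choice gives convergence in law, and Skorokhod's representation theorem gives the coupling.
\end{proof}

\section{Stochastic estimates I: preliminary estimates}\label{sec:prelim}

For the rest of the proof, fix
\[
\delta=1/300,\qquad p\geq\max(\gamma,6)/\delta.
\]
Let $\mu=\dd j_0\otimes\PP^0$ be the measure on height profiles under which the height at the wall has Lebesgue measure and the spins have law $\PP^0$. It is invariant by Lemma \ref{lem:dyn}. Write $\|\cdot\|_{\mu,p}$ for the $L^p$ norm under $\mu$, or under the $\sigma$-finite path measure started from $\mu$.

Add one independent uniform variable on $[0,1]$ to all the initial heights. This multiplies $Z^N$ and $\bZ^N$ by a common factor that is bounded above and below, so it is harmless in Proposition \ref{prop:compare}. After this change, the initial profile has density at most $N^\gamma$ with respect to $\mu$. Hence every functional $\Phi$ of the path satisfies
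\begin{equation}\label{eq:change}
\|\Phi\|_p\leq N^{\gamma/p}\|\Phi\|_{\mu,p}\leq N^\delta\|\Phi\|_{\mu,p}.
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Our only cutoff is
\[
\tZ_{t,x}=\chi(N^{-\delta}Z_{t,0})\,Z_{t,x},\qquad \tau=\inf\{t\geq0:Z_{t,0}\geq N^\delta\}.
\]
Thus $\tZ=Z$ before time $\tau$, and $\tZ_{t,y}$ depends on the profile only through $j_0,\phi_1,\dots,\phi_y$. We interpolate $\tZ_t(X)$ in the same way as $Z^N_t(X)$.

\begin{lemma}\label{lem:moments}
There is $a>0$, depending only on $p$ and the model, such that
\[
\|\tZ_t(X)\|_{\mu,p}\lesssim N^\delta e^{aX},\qquad
\|\tZ_t(X)-\tZ_t(Y)\|_{\mu,p}\lesssim N^\delta e^{a\max(X,Y)}|X-Y|^{1/2}.
\]
\end{lemma}

\begin{proof}
It is enough to consider lattice points. We have $\tZ_{t,x}=\tZ_{t,0}\,e_x$ with $e_x=e^{\lambda\e(\phi_1+\dots+\phi_x)}$. The first factor depends only on $j_0$, and a change of variables gives
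\[
\int\tZ_{t,0}^p\,\dd j_0\leq|\lambda|^{-1}\int_0^{2N^\delta}z^{p-1}\dd z\lesssim N^{p\delta}.
\]
The second factor depends only on the spins. Since $\log M(\theta)\lesssim\theta^2$ for real $|\theta|\leq1$, there is $a$ such that, for large $N$ and $y\leq x$,
\begin{equation}\label{eq:ratio}
\|e_x\|_{L^{2p}(\PP^0)}\leq e^{ax/N},\qquad \|e_x-e_y\|_{L^p(\PP^0)}\lesssim e^{ax/N}\big((x-y)/N\big)^{1/2}.
\end{equation}
The second bound uses $|e^u-e^v|\leq|u-v|(e^u+e^v)$, H\"older's inequality, and the moment bound for sums of centered i.i.d.\ variables.
\end{proof}

\begin{lemma}\label{lem:short}
Let $[t]$ be the largest multiple of $N^{-4}$ that is at most $t$. For fixed $L$, we have $\max_{x\leq LN}\sup_{t\leq T}|j_{t,x}-j_{[t],x}|\to0$ in probability.
\end{lemma}

\begin{proof}
At every time the spins have density at most $N^\gamma$ with respect to $\PP^0$. By \eqref{eq:model}, the oscillation of $j_x$ over an interval of length $N^{-4}$ has $L^p$ norm $\lesssim N^{-4+3/2+\delta}+N^{1/2-2}\lesssim N^{-1}$. It therefore exceeds $N^{-1/2}$ with probability $O(N^{-p/2})$. There are only $O(N^5)$ pairs of a site and an interval.
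\end{proof}

\section{Stochastic estimates II: the Boltzmann-Gibbs estimate}\label{sec:bg}

\begin{prop}\label{prop:bg}
For every admissible family and every $t\leq T$,
\[
\Big\|\int_0^t\frac1N\sum_{y\geq0}\tZ_{s,y}\,f_{s,y}[y]\,\dd s\Big\|_p\lesssim N^{2\delta-1/8}.
\]
\end{prop}

The proof uses two lemmas. Let $\partial_x=\partial/\partial\phi_x$ in the coordinates $(j_0,\phi_1,\phi_2,\dots)$, and let $D_x=\e\,\partial/\partial j_x$ in the coordinates $(j_0,j_1,\dots)$. For $x\geq1$ we have $D_x=\partial_x-\partial_{x+1}$, and the adjoints with respect to $\mu$ are
\[
\partial_x^*=V_x-\partial_x,\qquad D_x^*=\partial_x^*-\partial_{x+1}^*=V_x-V_{x+1}-D_x.
\]

\subsection{Forward and backward martingales}

\begin{lemma}\label{lem:fb}
Let $v_x(s,j)$, $x\geq1$, be finitely many smooth functions of time and of finitely many heights. For $t\leq T$,
\[
\Big\|\int_0^t\sum_xD_x^*v_x(s,j_s)\,\dd s\Big\|_{\mu,p}\lesssim\frac1N\sup_{s\leq t}\Big(\sum_x\|v_x(s,\cdot)\|_{\mu,p}^2\Big)^{1/2}.
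\]
\end{lemma}

\begin{proof}
By Fatou's lemma and Lemma \ref{lem:dyn}, it suffices to treat the finite systems defined in the appendix. For these, $\check j_s=j_{t-s}$ solves \eqref{eq:model} with $-F$ in place of $F$ and with new Brownian motions $\check B$, again started from $\mu$. Adding the Riemann sums of the two It\^o integrals gives
\[
\int_0^tv_x(s,j_s)\,\dd j_{s,x}+\int_0^tv_x(t-s,\check j_s)\,\dd\check j_{s,x}=-[v_x,j_x]_t=-2N^{3/2}\int_0^tD_xv_x\,\dd s.
\]
Insert the equations for $j$ and $\check j$ on the left. The terms containing $F$ cancel, and we obtain
\[
\sqrt2\,N\int_0^t\sum_xD_x^*v_x\,\dd s=\sum_x\int_0^tv_x(s,j_s)\,\dd B_{s,x}+\sum_x\int_0^tv_x(t-s,\check j_s)\,\dd\check B_{s,x}.
\]
Apply the Burkholder-Davis-Gundy (BDG) inequality to each martingale, conditionally on its starting profile. Then integrate over that profile, and use Minkowski's inequality and the invariance of $\mu$.
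\end{proof}

\subsection{Stein's equation}

\begin{lemma}\label{lem:stein}
There are linear maps $\cT_1,\dots,\cT_r:\cA\to\cA$ such that
\[
g=\E^0g+\sum_{i=1}^r\partial_i^*\cT_ig,\qquad |\cT_ig|_*\lesssim|g|_*.
\]
Their sum $\cT=\sum_i\cT_i$ satisfies $\E^0\cT^kg=\widehat g^{(k)}(0)/k!$ for every $k\geq0$.
\end{lemma}

\begin{proof}
For a function $q$ of one variable with $\nu(q)=0$, set
\[
Sq(u)=e^{U(u)}\int_u^\infty q\,e^{-U}=-e^{U(u)}\int_{-\infty}^uq\,e^{-U}.
\]
Then $U'Sq-(Sq)'=q$. By convexity, for $u,z\geq0$ we have
\[
U(u+z)-U(u)\geq U'(0)z+z^2/(2\Lambda),
\]
and a symmetric bound holds on the negative axis. Use the first formula for $Sq$ when $u\geq0$ and the second when $u\leq0$. This shows that $|q(u)|\leq e^{|u|}$ implies $|Sq(u)|\lesssim e^{|u|}$.

Define $\cT_ig$ by applying $S$, in the variable $\phi_i$, to
\[
\E^0[g\mid\phi_1,\dots,\phi_i]-\E^0[g\mid\phi_1,\dots,\phi_{i-1}].
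\]
This operation maps products of smooth functions to products of smooth functions, and the first two claims follow.

Integration by parts gives $\widehat{\partial_i^*q}(\theta)=\theta\,\widehat q(\theta)$ for $q=\cT_ig$. Hence $\widehat g(\theta)=\widehat g(0)+\theta\,\widehat{\cT g}(\theta)$. Iterating this identity proves the last claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bg}}
By \eqref{eq:change}, it suffices to bound the $\|\cdot\|_{\mu,p}$ norm by $O(N^{\delta-1/8})$. The series converges absolutely in this norm and our bounds are uniform, so we may assume that only finitely many $y$ contribute. We drop $s$ and put $f^k_y=\cT^kf_y$. Lemma \ref{lem:stein}, \eqref{eq:adm} and Cauchy's estimate give
\begin{equation}\label{eq:jets}
|f_y^k|_*\lesssim N\Psi_y,\qquad |\E^0f^k_y|\lesssim N^{(k-1)/2}\Psi_y\qquad(0\leq k\leq3).
\end{equation}

\emph{Step 1: the expansion.} Let $\ell=\lceil N^{3/4}\rceil$. For $k=1,2,3$, let $I_k$ be the set of integers in $(r+(3-k)\ell,\,r+(4-k)\ell]$. Thus $I_1$ is the farthest block and $I_3$ is the nearest. Put
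\[
\Pi_y^0=1,\qquad \Pi_y^k=\Pi_y^{k-1}\cdot\frac1\ell\sum_{n\in I_k}V_{y+n}.
\]
The $V_x$ are i.i.d.\ and centered under $\PP^0$, so $\|\Pi^k_y\|_{L^p(\PP^0)}\lesssim\ell^{-k/2}$. For $1\leq i\leq r$, telescoping gives
\begin{equation}\label{eq:move}
\partial_{y+i}^*=\frac1\ell\sum_{n\in I_k}\partial_{y+n}^*+\sum_{z\geq1}w^k_{i,z}D_{y+z}^*,\qquad
w^k_{i,z}=\mathbf 1_{z\geq i}\,\frac{\#\{n\in I_k:n>z\}}{\ell}.
\end{equation}
The weights lie in $[0,1]$, vanish for $z\geq\max I_k$, and do not depend on $i$ when $z\geq r$.

Apply Lemma \ref{lem:stein} to $f_y^{k-1}$, and then apply \eqref{eq:move}. On a function of $\phi_{y+1},\dots,\phi_{y+r}$, the operator $\partial^*_{y+n}$ with $n\in I_k$ is multiplication by $V_{y+n}$. The factor $\tZ_y\Pi^{k-1}_y$ does not depend on $\phi_{y+1},\dots,\phi_{y+\max I_k}$, so it commutes with every operator that appears. Therefore
\[
\tZ_y\Pi_y^{k-1}f_y^{k-1}[y]=\tZ_y\Pi_y^{k-1}\E^0f_y^{k-1}+\tZ_y\Pi_y^kf_y^k[y]
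+\sum_{z\geq1}D^*_{y+z}\Big(\tZ_y\Pi_y^{k-1}\sum_{i=1}^rw^k_{i,z}(\cT_if_y^{k-1})[y]\Big).
\]
Summing over $k=1,2,3$ and over $y$ yields
\[
\frac1N\sum_y\tZ_yf_y[y]=Q+\sum_{k=1}^3\sum_{x\geq1}D_x^*v_x^k,
\]
where
\begin{align*}
Q&=\frac1N\sum_y\tZ_y\Big(\sum_{k=0}^2\Pi_y^k\,\E^0f_y^k+\Pi_y^3f_y^3[y]\Big),\\
v_x^k&=\frac1N\sum_{0\leq y<x}\tZ_y\Pi_y^{k-1}\sum_{i=1}^rw^k_{i,x-y}(\cT_if_y^{k-1})[y].
\end{align*}
In each product the factors depend on disjoint sets of coordinates, so the $L^p$ norms multiply.

\emph{Step 2: the remainder.} By Lemma \ref{lem:moments} and \eqref{eq:jets},
\[
\|Q\|_{\mu,p}\lesssim N^\delta\big(N^{-1/2}+\ell^{-1/2}+N^{1/2}\ell^{-1}+N\ell^{-3/2}\big)\lesssim N^{\delta-1/8}.
\]
By invariance of $\mu$, the time integral of $Q$ obeys the same bound.

\emph{Step 3: the divergence terms.} We claim that
\begin{equation}\label{eq:v}
\|v_x^k\|_{\mu,p}\lesssim N^\delta e^{-x/N}\ell^{1/2}.
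\end{equation}
The sum defining $v_x^k$ has $O(\ell)$ nonzero terms. Including the factor $1/N$, each has norm $\lesssim N^\delta e^{-x/N}\ell^{-(k-1)/2}$. This proves \eqref{eq:v} for $k=2,3$.

For $k=1$, the fewer than $r$ terms with $x-y<r$ are harmless. The other terms equal $N^{-1}w^1_{1,x-y}\tZ_yf_y^1[y]$. By \eqref{eq:jets}, the means $\E^0f_y^1$ contribute only $O(N^\delta e^{-x/N}\ell/N)$. Subtract them, and restrict $y$ to one residue class modulo $r$. Given $j_0$, the terms are then martingale differences as $y$ increases. Indeed, $\tZ_y$ depends on the spins up to $y$, while $f_y^1[y]-\E^0f_y^1$ is a centered function of the next $r$ spins. Burkholder's inequality gains the factor $\ell^{1/2}$ over the triangle inequality, which proves \eqref{eq:v}.

Since $\sum_xe^{-2x/N}\lesssim N$, Lemma \ref{lem:fb} and \eqref{eq:v} bound the time integral of the divergence terms by
\[
N^{-1}N^\delta(N\ell)^{1/2}\lesssim N^{\delta-1/8}.
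\]
This completes the proof. \qed

\section{Proof of Proposition \ref{prop:compare}}\label{sec:proof}

Let $\eta=N^{-16\delta}$, and choose $b\geq a+1$ so that \eqref{eq:data} holds for our $p$. We write $\bZ$ for $\bZ^N$.

\emph{Step 1: an approximate mild equation.} Fix $t\leq T$ and $X\geq0$. By \eqref{eq:kernel}, the function
\[
\psi_s=\eta^2e^{-(a+1)X}H_{t+\eta-s}(X,\cdot)
\]
satisfies the hypotheses of Proposition \ref{prop:sde}. Integrate \eqref{eq:sde} over $[0,t]$. On the event $\{t<\tau\}$ we may replace $Z$ by $\tZ$ throughout, and the drift is then bounded by Proposition \ref{prop:bg}. By \eqref{eq:couple}, the martingale term equals
\[
\sqrt2\,\lambda\int_0^t\!\int_0^\infty(\psi_s\tZ_s)\big(\lfloor NY\rfloor/N\big)\,\xi(\dd s\,\dd Y).
\]
Lemma \ref{lem:moments} and \eqref{eq:change} give
\[
\big\|(\psi_s\tZ_s)(\lfloor NY\rfloor/N)-(\psi_s\tZ_s)(Y)\big\|_p\lesssim N^{2\delta-1/2}e^{-Y}.
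\]
So we can remove the rounding from the martingale, by BDG, and turn the two Riemann sums into integrals, at a cost $O(N^{2\delta-1/2})$ in $L^p$. Note that $\eta^{-2}N^{2\delta-1/8}\leq N^{-2\delta}$. Thus, on $\{t<\tau\}$,
\begin{equation}\label{eq:mild}
H_\eta\tZ_t(X)=H_{t+\eta}Z^N_0(X)+\sqrt2\,\lambda\int_0^t\!\int_0^\infty H_{t+\eta-s}(X,Y)\,\tZ_s(Y)\,\xi(\dd s\,\dd Y)+\mathcal E,
\end{equation}
where $\|\mathcal E\|_p\lesssim N^{-2\delta}e^{bX}$. The process $\bZ$ satisfies \eqref{eq:mild} with $\mathcal E=0$, by the semigroup property and the stochastic Fubini theorem.

The smoothing on the left can be removed. By \eqref{eq:kernel}, together with Lemma \ref{lem:moments} and \eqref{eq:change} for $\tZ$ and Lemma \ref{lem:she}(2) for $\bZ$,
\begin{equation}\label{eq:unsmooth}
\|(H_\eta-1)\tZ_t(X)\|_p+\|(H_\eta-1)\bZ_t(X)\|_p\lesssim\big(N^{2\delta}\eta^{1/4}+\eta^{1/8}\big)e^{bX}\lesssim N^{-2\delta}e^{bX}.
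\end{equation}

\emph{Step 2: Gronwall's inequality.} Put
\[
W_t=\mathbf 1_{t<\tau}(\tZ_t-\bZ_t),\qquad \Theta(t)=\sup_{s\leq t,\,X\geq0}e^{-2bX}\|W_s(X)\|_p^2.
\]
The function $\Theta$ is finite by Lemmas \ref{lem:moments} and \ref{lem:she}. Subtract the two versions of \eqref{eq:mild}. On $\{t<\tau\}$, the stochastic integral does not change if we replace $\tZ-\bZ$ by $W$. Hence \eqref{eq:unsmooth}, BDG and \eqref{eq:kernel} give
\[
\Theta(t)\lesssim N^{-4\delta}+\int_0^t(t-s)^{-1/2}\Theta(s)\,\dd s.
\]
By the singular form of Gronwall's inequality, $\Theta(T)\lesssim N^{-4\delta}$.

\emph{Step 3: uniformity, and removal of the cutoff.} Fix an integer $L\geq1$. There are $O(N^5)$ points $(t,X)\in[0,T]\times[0,L]$ with $t\in N^{-4}\mathbb Z$ and $X\in N^{-1}\mathbb Z$. At each of them, $|W_t(X)|>N^{-\delta}$ has probability $O(N^{-p\delta})=O(N^{-6})$. So the maximum of $|W|$ over this grid tends to $0$ in probability.

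By Lemma \ref{lem:she}(2) and Kolmogorov's criterion, the processes $\bZ^N$ are tight in $C([0,T]\times[0,L])$. By Lemma \ref{lem:short}, $Z_{t,x}/Z_{[t],x}\to1$ in probability, uniformly in $t\leq T$ and $x\leq LN$. Also, $t<\tau$ implies $[t]<\tau$. It follows that
\[
\sup_{t\leq\min(\tau,T)}\ \sup_{X\leq L}|Z^N_t(X)-\bZ^N_t(X)|\to0\quad\text{in probability}.
\]
The endpoint is included by continuity when $\tau>0$, and when $\tau=0$ the difference vanishes. In particular, the variables $Z^N_{\min(\tau,T)}(0)$ are tight. They are at least $N^\delta$ on the event $\{\tau\leq T\}$, so the probability of that event tends to $0$. Since $T$ and $L$ are arbitrary, the proposition follows. \qed

\appendix
\section{Auxiliary estimates and properties}

\subsection{The dynamics and its time reversal}
In this subsection $N$ is fixed, and constants may depend on it. Let $j^K=(j_0,\dots,j_K)$ solve \eqref{eq:model} with the extra convention that $V_x=0$ for $x>K$. All these systems use the same initial data and Brownian motions. The second half of the next proof is the classical iteration for infinite systems, as in \cite{LLL77}.

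\begin{lemma}\label{lem:dyn}
\begin{enumerate}
\item The system $j^K$ does not explode, and it preserves $\mu$ restricted to its coordinates. Started from $\mu$, its time reversal is the same system with $-F$ in place of $F$.
\item For $\mu$-almost every initial profile, each coordinate of $j^K$ converges almost surely, locally uniformly in time. The limit preserves $\mu$. It is the unique solution of \eqref{eq:model} such that $\sup_{t\leq T}|\phi_{t,x}|=O(x^\vartheta)$ almost surely for all $T,\vartheta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal U=\sum_{x=1}^KU(\phi_x)$, so that $D_x\mathcal U=V_x-V_{x+1}$. The generators of the systems with $\pm F$ are
\[
\mathcal L^\pm=N^2\sum_{x=0}^K\big(D_x^2-(D_x\mathcal U)D_x\big)\pm N^{3/2}\sum_{x=0}^KF_xD_x.
\]
The difference $F_x-F_{x-1}=\sum_dc_d(V_{x+1}\cdots V_{x+d}-V_{x-d}\cdots V_{x-1})$ does not depend on $\phi_x$. Therefore
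\[
\sum_{x=0}^KD_xF_x=\sum_{x=1}^K\partial_x(F_x-F_{x-1})=0,\qquad
\sum_{x=0}^KF_xD_x\mathcal U=\sum_{x=1}^KV_x(F_x-F_{x-1})=0,
\]
where the last sum telescopes. So $\mathcal L^+$ and $\mathcal L^-$ are formal adjoints with respect to $\mu\propto e^{-\mathcal U}\dd j$. Moreover $\mathcal L^\pm\mathcal U$ is bounded above, which rules out explosion.

When the two diffusions are killed on leaving a ball, their transition densities with respect to $\mu$ are transposes of each other. Letting the ball grow gives the same relation without killing. Invariance and time reversal follow.

(2) The evolution of the spins does not involve $j_0$, so we start them from $\PP^0$. By stationarity and \eqref{eq:model}, every moment of $\sup_{t\leq T}|\phi^K_{t,x}|$ is bounded uniformly in $K$ and $x$. By the Borel-Cantelli lemma, almost surely for all large $K$, the spins of $j^K$ and $j^{K+1}$ stay below $K^{1/(2r)}$ up to time $T$. On that region, the drifts and their Lipschitz constants are $O(K^{1/2})$.

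Let $\Delta_n(t)=\max_{x\leq n}|j^K_{t,x}-j^{K+1}_{t,x}|$. The noises cancel, so
\[
\Delta_K(t)\leq CK^{1/2},\qquad \Delta_n(t)\leq CK^{1/2}\int_0^t\Delta_{n+r}(s)\,\dd s\quad(n\leq K-r).
\]
Iterating $k=\lfloor K/(2r)\rfloor$ times gives $\Delta_{\lfloor K/2\rfloor}\leq(CK^{1/2})^{k+1}/k!$ on $[0,T]$, and this is summable in $K$. The limit solves \eqref{eq:model} and preserves $\PP^0$. It inherits the moment bounds, and hence has the stated growth. Comparing $j^K$ in the same way with any other solution of this growth proves uniqueness. Finally, $\mu$ is invariant because the dynamics commutes with adding a constant to all heights.
\end{proof}

\subsection{Heat kernel and SHE estimates}
Let $\rho=\lambda A$, and let $G_t$ be the centered Gaussian density of variance $2\alpha t$. The Robin heat kernel is the symmetric, nonnegative function
\[
H_t(X,Y)=G_t(X-Y)+G_t(X+Y)-2\rho\int_0^\infty e^{-\rho z}G_t(X+Y+z)\,\dd z.
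\]
It follows from this formula that, for $t\leq T+1$, $0\leq k\leq3$ and any fixed $c>0$,
\begin{equation}\label{eq:kernel}
|\partial_Y^kH_t(X,Y)|\lesssim t^{-(k+1)/2}e^{-c|X-Y|/\sqrt t},\qquad |H_t1-1|\lesssim\sqrt t.
\end{equation}
A solution of \eqref{eq:she} with initial data $g$, independent of $\xi$, is an adapted process satisfying
\[
Z_t=H_tg+J_t,\qquad J_t(X)=\sqrt2\,\lambda\int_0^t\!\int_0^\infty H_{t-s}(X,Y)Z_s(Y)\,\xi(\dd s\,\dd Y).
\]
The following facts are standard (compare \cite{CS18,P19}). We include the proofs in the form we need.

\begin{lemma}\label{lem:she}
Let $p>16$ and $s,t\leq T$. Implied constants do not depend on $C_0$.
\begin{enumerate}
\item If $\|g(X)\|_p\leq C_0e^{bX}$, there is a unique solution with $\|Z_t(X)\|_p\lesssim C_0e^{bX}$, and
\begin{equation}\label{eq:holder}
\|J_t(X)-J_s(Y)\|_p\lesssim C_0e^{b\max(X,Y)}\big(|t-s|^{1/8}+|X-Y|^{1/4}\big).
\end{equation}
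\item If $g$ satisfies both bounds in \eqref{eq:data}, then $Z$ also satisfies \eqref{eq:holder}.
\item Suppose that continuous data $g^n$ converge to $g$ locally uniformly in probability, and that $\|g^n(X)\|_{2p}\leq C_0e^{bX}$. Then the solutions converge locally uniformly in probability.
\item The solution started from the Dirac mass at $0$ is continuous and nonnegative for $t>0$, and $\sup_X\|Z_t(X)\|_p<\infty$ for each $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) BDG and \eqref{eq:kernel} bound $e^{-2bX}\|J_t(X)\|_p^2$ by a constant times
\[
\int_0^t(t-s)^{-1/2}\sup_Ye^{-2bY}\|Z_s(Y)\|_p^2\,\dd s.
\]
Picard iteration gives existence, uniqueness and the moment bound.

For \eqref{eq:holder}, we may assume that $\varrho=|X-Y|+|t-s|^{1/2}\leq1$. Apply BDG to the difference. Where the time argument $u$ of the kernel is at most $\varrho^2$, bound the two kernels separately. Elsewhere use the mean value theorem, \eqref{eq:kernel} and $\partial_tH=\alpha H''$. This bounds the squared norm by $C_0^2e^{2b\max(X,Y)}$ times a constant multiple of
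\[
\int_0^{2\varrho^2}u^{-1/2}\dd u+\varrho^2\int_{\varrho^2}^\infty u^{-3/2}\dd u\lesssim\varrho.
\]

(2) Extend $g$ to $\R$ by $g(-Y)=g(Y)-2\rho\int_0^Ye^{-\rho(Y-z)}g(z)\,\dd z$. The extension is still $1/4$-H\"older in $L^p$, with at most exponential growth on the negative axis, and $H_tg=G_t*g$ on $[0,\infty)$. Gaussian scaling gives \eqref{eq:holder} for $H_tg$.

(3) By uniform integrability, $\sup_Xe^{-(b+1)X}\|g^n(X)-g(X)\|_p\to0$. By linearity, (1) and Kolmogorov's criterion, the stochastic parts converge. For the other parts, \eqref{eq:kernel} gives, on $[0,T]\times[0,L]$,
\[
|H_t(g^n-g)|\lesssim\sup_{[0,L+1]}|g^n-g|+\int_0^\infty e^{-(b+2)Y}|g^n-g|(Y)\,\dd Y,
\]
and the right-hand side tends to $0$ in probability.

(4) Existence, continuity and nonnegativity are in \cite{P19}. For the moments, use BDG, the bound $H_t^2\lesssim t^{-1/2}H_t$ for the kernel, and the semigroup property. The $n$-th Picard increment then has squared $L^p$ norm at most $C^{n+1}t^{(n-1)/2}H_t(X,0)/\Gamma(\frac{n+1}2)$, where $\Gamma$ is Euler's function. The square roots of these bounds are summable in $n$, uniformly in $X$.
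\end{proof}

\end{document}
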